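# A short proof of the Dang–Do–Pham theorem, with a Hölder modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Do and Pham proved that full-mass solutions of $(\theta+dd^cu)^n=e^{-\psi}\mu$ in a big class have a uniform modulus of continuity on the ample locus, away from the poles of $\psi$. We give a short proof from classical pluripotential theory. It uses no capacities, no stability theorem, no auxiliary Monge–Ampère equation and no curvature computation. It also gives a stronger conclusion: the modulus is Hölder, with an explicit exponent.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, with distance $d$. Let $\theta$ be a smooth closed real $(1,1)$-form with big class and ample locus $\operatorname{Amp}(\theta)$. We write $\theta_v=\theta+dd^cv$, and $\theta_v^n$ for the non-pluripolar product. As usual, $V_\theta$ is the largest nonpositive $\theta$-psh function and $\mathcal E(X,\theta)$ is the class of $\theta$-psh functions of full mass. The norm of $L^1(\omega^n)$ is denoted by $\|\cdot\|_1$.

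A finite positive measure $\mu$ is *Hölder continuous*, with constant $B$ and exponent $\beta\in(0,1]$, if it integrates $\omega$-psh functions and
$$\int_X(v-w)\,d\mu\le B\,\|v-w\|_1^\beta \tag{1}$$
for all $\omega$-psh $v,w$ with $\int v\,\omega^n=\int w\,\omega^n=0$.

Fix such a measure, and a quasi-psh function $\psi$ with $\omega+a_0dd^c\psi\ge0$, where $a_0>0$. Suppose that
$$u\in\mathcal E(X,\theta),\qquad \theta_u^n=e^{-\psi}\mu,\qquad \sup_Xu=0,$$
and put
$$H(a)=\int_Xe^{2(V_\theta-u)/a}\,d\mu\qquad(a>0).$$

**Theorem.** *The function $H$ is finite. Let $\alpha=\beta/(34n)$. For every $U\Subset\operatorname{Amp}(\theta)\setminus\{\psi=-\infty\}$ there is a constant $C_U$ such that*
$$|u(x)-u(y)|\le C_U\,d(x,y)^\alpha\qquad(x,y\in U).$$
*When $\sup_U(-\psi)$ is finite, $C_U$ depends only on $X,\omega,\theta,U,a_0,B,\beta$ and on upper bounds for $\sup_U(-\psi)$ and $H(a_*)$. Here $a_*>0$ is a single number determined by $X,\omega,\theta,a_0$.*

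### Previous results

For $L^p$ densities with $p>1$, Hölder continuity is due to Kołodziej [Ko2] in Kähler classes. Demailly, Dinew, Guedj, Pham, Kołodziej and Zeriahi [D+] proved it on the ample locus of a big class. Dinh and Nguyên [DN] treated Hölder continuous measures in Kähler classes, with $\psi=0$.

When the factor $e^{-\psi}$ is present, $u$ need not have minimal singularities. For densities bounded by $e^{-\psi}$, continuity away from the singularities of $\psi$ was proved by Di Nezza and Lu [DL] in Kähler classes and by Dang [Da1] in big classes.

The main theorem of Dang, Do and Pham [DDP, Theorem 1.1] is the estimate above with an unspecified modulus $F_U$ in place of $C_Ut^\alpha$. Their modulus depends on the same data and on an upper bound for the whole function $H$. So our theorem contains theirs.

I know of no other proof of their theorem. The later papers [Da2, DZZ, GM] concern solutions with minimal singularities and densities in $L^p$ or $L(\log L)^p$. The first two obtain stability estimates without capacities, by using auxiliary equations. All three use Demailly's regularization [De2].

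### What is new

The Hölder modulus, and the dependence on only one value of $H$, appear to be new. The main point, however, is the proof. The argument of [DDP] uses:

- Demailly's regularization by the exponential map, with its Hessian estimate;
- relative capacities and an Alexander–Taylor inequality;
- a theorem on envelopes of full-mass potentials, to prove $H<\infty$;
- two De Giorgi arguments, leading to a lower bound for $u$ and an $L^1$–$L^\infty$ stability estimate;
- an implicit choice of several interdependent parameters.

We replace these by one maximum principle (§3), applied to one explicit family of barriers (§5). The barriers are built from a Kiselman transform $w$ of $u$ with slope $c$, which we construct by taking maxima in coordinate charts (§4).

The key observation is that $(w-u)/c$ is exponentially integrable with an exponent independent of $c$, however singular $u$ is. Where $u$ lies below the barrier, this integrability absorbs $e^{-\psi}$.

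Several ingredients are borrowed. Putting $\psi$ into the barrier is the idea of [DL]. The induction in §3 is a form of Kołodziej's method [Ko1]. Inequalities (2) and (3) are from [DN] and are reproved here. Gluing local regularizations by maxima, and comparing suprema over balls in different charts, are as in [De1, BK]. Reading a Hölder bound from a Kiselman transform is as in [D+].

## 2. Classical facts

Besides elementary properties of psh functions, we use only the following five facts.

**(F1) The ample locus** [Bo, Theorem 3.17]. There is a $\theta$-psh function $\rho$, locally bounded on $\operatorname{Amp}(\theta)$, with $\sup\rho=0$ and $\theta_\rho\ge\varepsilon_0\omega$ for some $\varepsilon_0>0$.

We multiply $\omega$ by a constant so that
$$\theta_\rho\ge3\omega.$$
This changes $a_0$, $B$ and $d$ by fixed factors. Put $V_0=\int_X\omega^n$. Condition (1) is also written in [DDP] with $\theta$-psh test functions. That version implies ours, by testing it on $\rho+v$ and $\rho+w$ minus their common mean.

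**(F2) Comparison principle** [BEGZ, Proposition 1.4 and Corollary 2.3]. Let $v$ be quasi-psh, let $\chi$ be bounded and $\omega$-psh, and suppose $\theta_v\ge\tau\omega_\chi$ with $\tau>0$. Since $u\in\mathcal E(X,\theta)$,
$$\tau^n\omega_\chi^n(\{u<v\})\le\theta_v^n(\{u<v\})\le\theta_u^n(\{u<v\}).$$

**(F3) Extremal functions** [BT; GZ, Chapter 9]. Let $Q\subset X$ be compact and non-pluripolar. There are $T\ge0$ and an $\omega$-psh function $\chi\ge-T$ such that $\sup\chi=0$, $\omega_\chi^n(Q)=V_0$, and $\chi=-T$ on $Q$ outside a pluripolar set. (Take the global extremal function of $Q$ minus its supremum.)

**(F4) Uniform integrability** [Ti, Proposition 2.1]. There are $\kappa,C>0$ such that $\int e^{-\kappa\chi}\omega^n\le C$ for all $\omega$-psh $\chi$ with $\sup\chi=0$. In particular, these functions are bounded in $L^1$.

**(F5) Kiselman's minimum principle** [Ki]. Let $\Omega\subset\mathbb C^n$ be a ball. If $\Phi(z,\sigma)$ is psh on $\Omega\times\{\operatorname{Re}\sigma>0\}$ and independent of $\operatorname{Im}\sigma$, then $\inf_\sigma\Phi(\cdot,\sigma)$ is psh or identically $-\infty$.

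The equation shows that $\mu$ does not charge pluripolar sets, so we ignore such sets in integrals. Unless stated otherwise, constants depend only on $X,\omega,\theta,B,\beta$ and an upper bound for $\mu(X)$. This last dependence is allowed, since $u\le V_\theta$ gives $\mu(X)\le H(a)$ for every $a$.

We use (1) through two consequences. Let $v,w$ be $k\omega$-psh and let $I=\|(v-w)_+\|_1$. Applying (1) to $\max(v,w)/k$ and $w/k$, each minus its mean, gives
$$\int_X(v-w)_+\,d\mu\le k^{1-\beta}B\,(2I)^\beta+\mu(X)\,I/V_0. \tag{2}$$
Now take $v=1-t$ and $w=\chi$, where $\chi$ is $\omega$-psh with $\sup\chi=0$. Then $I\le Ce^{-\kappa t}$ by (F4). Hence, with $\gamma=\beta\kappa$,
$$\mu(\{\chi\le-t\})\le C_0e^{-\gamma t}\qquad(t\ge0). \tag{3}$$

## 3. A maximum principle

**Lemma 1.** *Let $\tau>0$, and let $v$ be quasi-psh with $\theta_v\ge\tau\omega$ and $\theta_u^n(\{u<v\})<\tau^nV_0$. Then*
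$$\mu(\{u<v-t\})\le C_0e^{-\gamma t/\tau}\qquad(t>0).$$

*Proof.* By inner regularity, it suffices to bound $\mu(Q)$ for compact $Q\subset\{u<v-t\}$ with $\mu(Q)>0$. Take $\chi$ and $T$ from (F3). If $\tau T\le t$, then
$$Q\subset\{u<v+\tau\chi\}\subset\{u<v\}.$$
Since $\theta_{v+\tau\chi}\ge\tau\omega_\chi$, (F2) would give $\tau^nV_0\le\theta_u^n(\{u<v\})$, contrary to the hypothesis. So $T>t/\tau$, and (3) gives $\mu(Q)\le\mu(\{\chi\le-T\})\le C_0e^{-\gamma t/\tau}$. ∎

**Lemma 2.** *There is a constant $\eta>0$ with the following property. Let $\varepsilon>0$, let $v$ be quasi-psh with $\theta_v\ge\varepsilon\omega$, and suppose that*
$$\theta_u^n(E)\le\eta\,\varepsilon^n\mu(E)^{1/4}\quad\text{for all Borel sets }E\subset\{u<v\}.$$
*Then $v\le u+\varepsilon$ on $X$.*

*Proof.* Choose $\eta$ so small that $\eta\,\mu(X)^{1/4}<V_0$ and
$$\eta\,\big(C_0e^{-\gamma2^{k-1}}\big)^{1/4}<4^{-n(k+1)}V_0\quad\text{for all }k\ge0.$$
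Put $v_k=v-\varepsilon(1-2^{-k})$ and $E_k=\{u<v_k\}$. We claim that
$$\theta_u^n(E_k)<(4^{-k}\varepsilon)^nV_0.$$
This holds for $k=0$. If it holds for $k$, apply Lemma 1 to $v_k$ with $\tau=4^{-k}\varepsilon$ and $t=2^{-k-1}\varepsilon$. We get $\mu(E_{k+1})\le C_0e^{-\gamma2^{k-1}}$, and the hypothesis gives the claim for $k+1$.

Therefore $\theta_u^n(\{u<v-\varepsilon\})=0$. By (F2) with $\chi=0$, this set has volume zero. An inequality between quasi-psh functions that holds almost everywhere holds everywhere. ∎

## 4. The Kiselman transform

The lemma in this section holds for any smooth closed real $(1,1)$-form $\theta$ and any $\theta$-psh function $u$ with $\sup u=0$. For $t>0$ and $0<c\le1$, put
$$M_t(x)=\sup_{d(x,y)\le t}u(y),\qquad K_c(x)=\inf_{s>0}\big(M_{ce^{-s}}(x)+cs\big).$$
Clearly $u\le K_c\le0$.

**Lemma 3.** *There are constants $A=A(X,\omega,\theta)\ge1$ and $C$ such that, for every $c\in(0,1]$, some quasi-psh function $w\ge K_c$ satisfies*
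$$\theta_w\ge-Ac\,\omega,\qquad\int_Xe^{\beta(w-u)/(4c)}\,d\mu\le C/c.$$

*Proof.* Fix finitely many charts $z_j$ onto the ball of radius $6$, such that the sets $\{|z_j|<1\}$ cover $X$. Near $\{|z_j|\le5\}$ write $\theta=dd^cg_j$ with $g_j\le0$ smooth. Then $p_j=u+g_j$ is psh and nonpositive. For $|z|<3$ and $0<t\le1$, let
$$P_j(z,t)=\sup_{|\zeta|\le t}p_j(z+\zeta).$$
Coordinate balls and geodesic balls are comparable, and $g_j$ is Lipschitz. So there is $\Lambda=\Lambda(X,\omega,\theta)\ge1$ with
$$M_{t/\Lambda}-\Lambda t\le P_j(\cdot,t)-g_j\le M_{\Lambda t}+\Lambda t. \tag{4}$$

*Step 1: construction of $w$.* On $\{|z_j|<3\}$ put
$$k_j=\inf_{s>0}\big(P_j(\cdot,ce^{-s})+cs\big)-g_j.$$
The function $\sup_{|\zeta|\le1}p_j(z+ce^{-\sigma}\zeta)+c\operatorname{Re}\sigma$ is psh in $(z,\sigma)$ and independent of $\operatorname{Im}\sigma$. Also $k_j\ge u$. By (F5), $k_j$ is $\theta$-psh.

Using (4), and replacing $s$ by $s+\log\Lambda$ in either infimum, we get
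$$K_c-bc\le k_j\le K_c+bc,\qquad b=\Lambda+\log\Lambda.$$
Define
$$w(x)=\max_{j:\,|z_j(x)|<3}\Big(k_j(x)+bc\,\big(2-|z_j(x)|^2\big)\Big).$$
A term with $|z_j|<1$ is at least $K_c$, and a term with $|z_j|\ge2$ is at most $K_c$. So terms of the second kind can be omitted, and locally $w$ is the maximum of a fixed finite family of quasi-psh functions. Thus $w$ is quasi-psh, and for a suitable $A$,
$$\theta_w\ge-Ac\,\omega,\qquad K_c\le w\le K_c+Ac.$$

*Step 2: the bound $\|M_t-u\|_1\le C\sqrt t$.* Let $0<r\le1$, and let $h_r$ be the uniform probability density on the ball $B(0,r)\subset\mathbb C^n$. If $|\zeta|\le r^2$, then $B(z+\zeta,r+r^2)\supset B(z,r)$. Since $p_j\le0$, the sub-mean value inequality gives
$$P_j(z,r^2)\le(1+r)^{-2n}(p_j*h_r)(z)\qquad(|z|\le2).$$
Fix a smooth $\xi\ge0$, supported in $\{|z|<2\}$ and equal to $1$ on $\{|z|\le1\}$. Integrating with respect to Lebesgue measure and using Fubini's theorem,
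$$\int\xi\,\big(P_j(\cdot,r^2)-p_j\big)\le\int p_j\,\big[(1+r)^{-2n}\,\xi*h_r-\xi\big]\le Cr.$$
The last inequality holds because the bracket is uniformly $O(r)$ and $p_j$ is bounded in $L^1$. By (4), this proves the bound for $t\le1/\Lambda$. For larger $t$, use $0\le M_t-u\le-u$.

*Step 3: integrability.* For every $s>0$ we have $w\le K_c+Ac\le M_{e^{-s}}+c(s+A)$. By Step 2,
$$\big\|\big(w-u-c(s+A)\big)_+\big\|_1\le\|M_{e^{-s}}-u\|_1\le Ce^{-s/2}.$$
Both $w$ and $u$ are $k\omega$-psh for a fixed $k$. So (2) and Chebyshev's inequality give
$$\mu\big(\{(w-u)/c>s+A+1\}\big)\le Cc^{-1}e^{-\beta s/2}.$$
Multiplying by $e^{\beta s/4}$ and integrating over $s>0$ finishes the proof. ∎

## 5. Proof of the theorem

**Proposition 4.** *Let $0<a\le1/A$, and let $\phi$ be quasi-psh with $\theta_\phi\ge2\omega$. Suppose that*
$$\theta_u^n\le e^{(u-\phi)/a}f\mu,\qquad0\le f\in L^2(\mu).$$
*Then for every $m\ge0$,*
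$$u(y)\le u(x)+C\,d(x,y)^\alpha\qquad\text{whenever }\phi(x)\ge-m\text{ and }y\in X.$$
*Here, and in the proof, constants may also depend on $a$, $m$ and an upper bound for $\|f\|_{L^2(\mu)}$.*

*Proof.* Let $0<\varepsilon\le1$. Take $w$ from Lemma 3 with $c=\beta a\varepsilon/16$, and consider the barrier
$$v=(1-\varepsilon)w+\varepsilon\phi-a\varepsilon L,\qquad L=(n+1)\log(1/\varepsilon)+L_0,$$
where $L_0\ge0$ will be chosen below. Since $Ac\le\varepsilon$, we have $\theta_v\ge\varepsilon\omega$.

On $\{u<v\}$ we have $\varepsilon(u-\phi)<(1-\varepsilon)(w-u)-a\varepsilon L$. Since $w\ge u$, it follows that on this set
$$\theta_u^n\le e^{-L}e^{(w-u)/(a\varepsilon)}f\mu.$$
Note that $4/(a\varepsilon)=\beta/(4c)$. For Borel $E\subset\{u<v\}$, Hölder's inequality with exponents $4,2,4$ and Lemma 3 therefore give
$$\theta_u^n(E)\le e^{-L}(C/c)^{1/4}\,\|f\|_{L^2(\mu)}\,\mu(E)^{1/4}\le C'e^{-L_0}\varepsilon^n\mu(E)^{1/4}.$$
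Fix $L_0$, independently of $\varepsilon$, so that $C'e^{-L_0}\le\eta$. Lemma 2 yields
$$(1-\varepsilon)w+\varepsilon\phi\le u+\varepsilon(1+aL)\quad\text{on }X. \tag{5}$$

Now let $\phi(x)\ge-m$. Taking $\varepsilon=1$, so that the term in $w$ is absent, gives $u(x)\ge-C$. For general $\varepsilon$ we have $(1-\varepsilon)w\ge K_c$, because $w\ge K_c$ and $K_c\le0$. So (5) gives
$$K_c(x)-u(x)<\varepsilon(2+m+aL)=cS,\qquad S:=\frac{16}\beta\Big(L+\frac{2+m}a\Big).$$
By the definition of $K_c$, there is $s>0$ with
$$\big(M_{ce^{-s}}(x)-u(x)\big)+cs<cS.$$
Both summands are nonnegative. Hence $s<S$, and
$$M_{ce^{-S}}(x)-u(x)\le M_{ce^{-s}}(x)-u(x)<cS\le C\varepsilon\big(1+\log(1/\varepsilon)\big).$$

Finally, $ce^{-S}=r_0\varepsilon^N$, where $r_0>0$ is a constant and
$$N=1+16(n+1)/\beta\le33n/\beta.$$
If $0<d(x,y)\le r_0$, choose $\varepsilon$ with $r_0\varepsilon^N=d(x,y)$. Since $N\alpha\le33/34$, we get $u(y)-u(x)\le C\,d(x,y)^\alpha$. If $d(x,y)>r_0$, use $u(y)-u(x)\le-u(x)\le C$. ∎

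### The uniform estimate

Take
$$a=a_*=\min(a_0,1/A),\qquad\phi=\rho+a\psi,\qquad f=e^{(V_\theta-u)/a}.$$
Then $\theta_\phi\ge2\omega$ and $\|f\|_{L^2(\mu)}^2=H(a_*)$. Since $\rho\le V_\theta$,
$$e^{-\psi}=e^{(\rho-\phi)/a}\le e^{(u-\phi)/a}f.$$
On $U$ we have $-\phi\le\sup_U(-\rho)+a\sup_U(-\psi)$. Apply Proposition 4 to $x,y\in U$, and then exchange $x$ and $y$. This proves the estimate, with the stated dependence of $C_U$, whenever $H(a_*)$ and $\sup_U(-\psi)$ are finite.

Two qualitative points remain.

### Finiteness of $H$

Let $q>0$. For $0<\tau<1$ put $v=(1-\tau)V_\theta+\tau\rho$, so that $\theta_v\ge\tau\omega$. The measure $\theta_u^n$ does not charge $\{u=-\infty\}$. So for $s$ large, $\theta_u^n(\{u<v-s\})<\tau^nV_0$, and Lemma 1 gives
$$\mu(\{v-u>s+t\})\le C_0e^{-\gamma t/\tau}\qquad(t>0).$$
If $\tau$ is small enough, then $e^{q(v-u)}\in L^2(\mu)$. Also $e^{-q\tau\rho}\in L^2(\mu)$ for small $\tau$, by (3) applied to a small multiple of $\rho$. Since $V_\theta-u\le(v-u)-\tau\rho$, the Cauchy–Schwarz inequality gives $e^{q(V_\theta-u)}\in L^1(\mu)$.

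### The case $\sup_U(-\psi)=\infty$

The proof in [DDP] treats $\sup_U(-\psi)$ as finite. A quasi-psh function can, however, be finite and unbounded on a compact set, so we include this case.

Apply Lemma 3 to the $(\omega/a_0)$-psh function $\psi_0=\psi-\sup\psi$, with $c=\beta/16$. We obtain a quasi-psh function $\psi'$ that dominates the transform $K_c$ of $\psi_0$ and satisfies $e^{\psi'-\psi}\in L^4(\mu)$. For small $a$, Proposition 4 applies to
$$\phi=\rho+a\psi',\qquad f=e^{(V_\theta-u)/a}e^{\psi'-\psi}\in L^2(\mu).$$
By compactness of $\overline U$, it suffices to show that $\psi'$ is bounded below near each point $x_0$ where $\psi$ is finite.

In a chart $\{|z|<3\}$ centred at $x_0$, let $p=\psi_0+g\le0$ be psh, with $g$ smooth and bounded. Choose $s_0>0$ with $p(0)+cs_0\ge0$. For $|z|\le e^{-s_0}$, the function
$$\ell(s)=\sup_{|\zeta|\le e^{-s}}p(z+\zeta)+cs\qquad(s\ge0)$$
is convex. On $[0,s_0]$ it is at least $p(0)+cs$. Thus $\ell(0)\le0\le\ell(s_0)$, and convexity gives $\ell\ge0$ on $[s_0,\infty)$. So $\ell\ge p(0)$ everywhere. Comparing coordinate balls with geodesic balls shows that the transform $K_c$ of $\psi_0$, and hence $\psi'$, is bounded below near $x_0$. This completes the proof of the theorem. ∎

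## 6. The bound on $H$ cannot be dropped

Let $X=\mathbb P^1\times\mathbb P^1$ and $\theta=\omega=dd^c\log\big((1+|z_1|^2)(1+|z_2|^2)\big)$. For $0<r\le1$ put
$$u_r=\sum_{i=1}^2\log\frac{|z_i|^2+r^2}{|z_i|^2+1},\qquad\psi=2\log\frac{|z_1|^2+|z_2|^2+|z_1z_2|^2}{(1+|z_1|^2)(1+|z_2|^2)}.$$
The function $u_r$ is smooth and $\omega$-psh, with supremum $0$. The function $\psi$ is $2\omega$-psh, and its only pole is $(0,0)$. Moreover,
$$\omega_{u_r}^2=\left(\frac{r^2(1+|z_1|^2)(1+|z_2|^2)}{(|z_1|^2+r^2)(|z_2|^2+r^2)}\right)^2\omega^2\le e^{-\psi}\omega^2.$$
So $\omega_{u_r}^2=e^{-\psi}\mu_r$ with $\mu_r\le\omega^2$, and every $\mu_r$ satisfies (1) with $B=\beta=1$. Yet $u_r(1,1)-u_r(0,1)\to\infty$ as $r\to0$. Hence the other data alone do not determine a modulus of continuity.
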